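\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\WC}{\operatorname{WC}}
\newcommand{\sinv}{\operatorname{sinv}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\QF}{\mathrm{QFact}_A}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tr}{\triangleright}
\newcommand{\dom}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}

\title[Permutation tableaux and a difference equation]
{Permutation tableaux, noncommutative Hall-Littlewood functions,
and a difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Novelli, Thibon and Williams which
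identifies the $q$-enumeration of permutation tableaux of a given shape with a
coefficient of a noncommutative Hall-Littlewood function, and with an explicit
alternating sum. Merging the two bottom rows of a tableau yields a difference
equation. Both assertions follow by evaluating this equation at $q$-integers.
The same method gives the formula in type B.
\end{abstract}

\maketitle

\section{Introduction}

Permutation tableaux originate in Postnikov's cell decomposition of the totally
nonnegative Grassmannian~\cite{Pos}. Steingr\'{\i}msson and Williams~\cite{SW}
related them to crossings and patterns in permutations, and Corteel and
Williams~\cite{CW} proved that their $q$-enumeration by shape is the steady
state of the partially asymmetric exclusion process (PASEP). Alternating
formulas for closely related numbers were obtained by Ehrenborg and
Steingr\'{\i}msson~\cite{ES}, for permutations with a given excedance set, and
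by Williams~\cite{Wil}, for Postnikov's diagrams of a given shape.

Symmetric functions came into the subject with the work of Novelli, Thibon and
Williams~\cite{NTW}. Starting from Tevlin's monomial basis~\cite{Tev}, they
built two bases $S^I(q)$ and $L_I(q)$ of noncommutative symmetric functions.
Their main result \cite[Theorem 4.2]{NTW} states that the polynomial
$\PT^A_I(q)$ counting tableaux of shape $I$ by rank is the coefficient $e_I(q)$
of $L_I(q)$ in $S^{1^n}(q)$, and that it is an alternating sum of products of
$q$-integers. Nunge later extended the alternating sum to the process with two
species (see \cite[Theorem 7.1]{CN}).

The proof in~\cite{NTW} has four ingredients: a recursion for the monomial
expansion of $S^I(q)$, an inversion formula of Hivert~\cite{Hiv}, a rule for a
nonassociative product in the basis $L_I(q)$, and a decomposition of tableaux
matching that rule. As is remarked there, one may also check the alternating
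sum against the three-term recurrence obtained by removing a corner box. Such a
check requires knowing the sum beforehand, and leaves the identification with
$e_I(q)$ to be done.

In this note, the whole theorem is deduced from one observation. Let $P_I(x)$
count the tableaux of shape $I$ by rank, with $x$ marking the $1$'s of the
bottom row. If $I\cdot1$ denotes the shape $I$ with its bottom row doubled,
then
\begin{equation}\label{intro}
(y-x)\,P_{I\cdot1}(x)=y\,P_I(y)-x\,P_I(x),\qquad y=1+qx.
\end{equation}
The substitution $x\mapsto y$ sends each $q$-integer to the next one. Iterating
\eqref{intro} from $x=1$ therefore produces the alternating sum, term by term
and with no cancellation to carry out. Moving the negative term to the other
side and iterating again produces the expansion of $S^{1^n}(q)$. No product
rule, matrix inversion or $q$-binomial identity is involved, and only
definitions are taken from~\cite{NTW}.

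The closest earlier argument is the transfer matrix of~\cite{CW} (see
also~\cite{CJW}), which adds a column to a tableau and keeps track of its
unrestricted rows. The geometric sum behind~\eqref{intro} is the generating
polynomial of a row of their matrix $E_1$ at $\alpha=\beta=1$. That it should
also govern the addition of a row is in line with the symmetry of Viennot's
alternative tableaux under transposition (see~\cite{Nad}). The divided
difference in~\eqref{intro} is Hahn's operator, which Han and Zeng~\cite{HZ}
used to define $q$-Gandhi polynomials. What we add is the merging of two rows,
and the remark that at $q$-integers this operation has only two terms, which
encode the change of basis of~\cite{NTW} in both directions.

The proof consists of Proposition~\ref{words}, Lemma~\ref{merge} and the two
iterations in Theorem~\ref{main}. We end with type B, which is not needed for
the main theorem.

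\section{Notations and background}

Throughout, $q$ is an indeterminate and $[m]=1+q+\dots+q^{m-1}$.

\subsection{Compositions}

A composition $J=(j_1,\dots,j_p)\models n$ has length $\ell(J)=p$ and descent
set $\Des(J)=\{j_1,\,j_1+j_2,\,\dots,\,j_1+\dots+j_{p-1}\}$. It cuts
$1,\dots,n$ into consecutive \emph{blocks} of sizes $j_1,\dots,j_p$. For two
compositions of $n$, write $J\preceq I$ if $\Des(J)\subseteq\Des(I)$. The
compositions
\[
J\tr1=(j_1,\dots,j_{p-1},j_p+1),\qquad J\cdot1=(j_1,\dots,j_p,1)
\]
of $n+1$ have descent sets $\Des(J)$ and $\Des(J)\cup\{n\}$. As in~\cite{NTW},
for $J\preceq I$ we set
\begin{align*}
\st(I,J)&=\#\{(i,j)\in\Des(I)\times\Des(J)\mid i\ge j\},\\
\st'(I,J)&=\#\{(i,j)\in\Des(I)\times\Des(J)\mid i\le j\},\\
\QF(J)&=[p]^{j_1}[p-1]^{j_2}\cdots[1]^{j_p}.
\end{align*}

All three can be read off one sequence. For $1\le t\le n$, let
\[
m_t(J)=1+\#\{j\in\Des(J)\mid j\ge t\}
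\]
be the number of the block containing $t$, counted from the right. Thus
$m_n=1$, and $m_t-m_{t+1}$ is $1$ if $t\in\Des(J)$ and $0$ otherwise. We have
\begin{equation}\label{qfact}
\QF(J)=\prod_{t=1}^{n-1}[m_t(J)],
\end{equation}
\begin{equation}\label{stat}
\sum_{t\in\Des(I)}m_{t+1}(J)=
\begin{cases}
\st(J,I)&\text{if }I\preceq J,\\
\st'(I,J)+\ell(I)-\ell(J)&\text{if }J\preceq I.
\end{cases}
\end{equation}
Indeed, the sum in~\eqref{stat} is $\ell(I)-1$ plus the number of pairs $t<j$
in $\Des(I)\times\Des(J)$, and the number of pairs $t=j$ is $\ell(I)-1$ in the
first case and $\ell(J)-1$ in the second.

\subsection{The bases $S^J(q)$ and $L_I(q)$}

A word $w=w_1\cdots w_n$ is \emph{packed} if its set of letters is
$\{1,\dots,r\}$ for some $r$. Let $\WC(w)\models n$ be the composition whose
descents are the positions $t<n$ at which a letter occurs for the last time.
Let $\sinv(w)$ be the number of pairs $t<s$ such that $w_t>w_s$ and $s$ is the
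last occurrence of the letter $w_s$.

Let $\M_w$ be the sum of all words over the positive integers which become $w$
when their letters are renumbered $1,2,\dots$ in increasing order. The $\M_w$
span the algebra $\mathbf{WQSym}$. Define linear maps by
\[
\phi_q(\M_w)=q^{\sinv(w)}\M_w,\qquad \zeta(\M_w)=\Psi_{\WC(w)},
\]
where $(\Psi_K)$ is Tevlin's basis. We use nothing about the $\Psi_K$ except
that they are a basis. The product $\star_q$ is given by
$\phi_q(f)\star_q\phi_q(g)=\phi_q(fg)$. With $\tilde S_j$ the sum of all
nondecreasing words of length $j$, the definitions of~\cite{NTW} are
\begin{equation}\label{defs}
S^J(q)=\zeta(\tilde S_{j_1}\star_q\cdots\star_q\tilde S_{j_p}),\qquad
L_I(q)=\sum_{K\succeq I}q^{\st(K,I)}\Psi_K.
\end{equation}
By triangularity, the $L_I(q)$ form a basis over $\mathbb Q(q)$. We denote by
$e_I(q)$ the coefficient of $L_I(q)$ in $S^{1^n}(q)$.

A nondecreasing word has $\sinv=0$, so $\phi_q$ fixes each $\tilde S_j$. Hence
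$S^J(q)=\zeta\phi_q(\tilde S_{j_1}\cdots\tilde S_{j_p})$, that is,
\begin{equation}\label{SJ}
S^J(q)=\sum_w q^{\sinv(w)}\Psi_{\WC(w)},
\end{equation}
summed over the packed words which are nondecreasing on each block of $J$. For
$J=1^n$, these are all the packed words of length $n$.

\subsection{Permutation tableaux}

Young diagrams are drawn with the longest row at the bottom, and may have empty
rows. The \emph{shape} $I=(i_1,\dots,i_k)$ is the diagram with $k$ rows which
has $i_s-1$ columns of height $k+1-s$, for $1\le s\le k$. A \emph{permutation
tableau} is a filling of a diagram by $0$'s and $1$'s subject to two rules:
\begin{itemize}
\item[(R1)] every column contains a $1$;
\item[(R2)] a $0$ with a $1$ below it in its column has no $1$ to its left in
its row.
\end{itemize}
Its \emph{rank} is the number of $1$'s minus the number of columns, and
$\PT^A_I(q)$ is the sum of $q^{\rk(T)}$ over the tableaux $T$ of shape $I$.

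\section{Packed words and noncommutative Hall-Littlewood functions}

\subsection{The monomial expansion of $S^{1^n}(q)$}

The following expansion is part of \cite[Proposition 3.9]{NTW}. We obtain it
from a variant of the Lehmer code.

\begin{proposition}\label{words}
We have $S^{1^n}(q)=\sum_{K\models n}\QF(K)\,\Psi_K$.
\end{proposition}

\begin{proof}
Let $c_t$ be the number of distinct letters smaller than $w_t$ in
$w_{t+1}\cdots w_n$, so that $\sinv(w)=\sum_t c_t$. Fix $K$ and write
$m_t=m_t(K)$. Build a packed word with $\WC(w)=K$ from right to left, recording
only the relative order of the letters. The suffix $w_{t+1}\cdots w_n$ has
$m_{t+1}$ distinct letters. If $t\notin\Des(K)$, then $w_t$ is one of them. If
$t\in\Des(K)$, then $w_t$ is new, and goes in one of the $m_{t+1}+1$ gaps that
they determine. In both cases there are $m_t$ choices, one for each value
$c_t=0,\dots,m_t-1$. By~\eqref{SJ}, the coefficient of $\Psi_K$ is
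$\prod_t[m_t]=\QF(K)$.
\end{proof}

{\footnotesize
For example, the words $112$, $121$, $212$, $221$ with $\WC=(2,1)$ have codes
$000$, $010$, $100$, $110$, and contribute $[2]^2$.
}

\subsection{The other coefficients}

Although we shall not need it, the code gives the expansion of every $S^J(q)$.
The numbers $c_t$ and $c_{t+1}$ count the elements of the same set
$\{w_{t+1},\dots,w_n\}$ lying below $w_t$ and below $w_{t+1}$ respectively. So
$w_t\le w_{t+1}$ if and only if $c_t\le c_{t+1}$. The words in~\eqref{SJ} thus
correspond to the codes which are nondecreasing on each block of $J$. Since
$m_t(K)$ is nonincreasing, the bound $c_t<m_t(K)$ matters only at the end of
each block. The coefficient of $\Psi_K$ in $S^J(q)$ is therefore
\[
\prod_{s=1}^{p}\qbin{m_{j_1+\dots+j_s}(K)+j_s-1}{j_s},
\]
which is the solved form of the recursion \cite[Theorem 3.6]{NTW}.

\section{Type A permutation tableaux and the PASEP}

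\subsection{A combinatorial lemma}

Let $b(T)$ be the number of $1$'s in the bottom row of $T$, and set
\[
P_I(x)=\sum_{T\text{ of shape }I}q^{\rk(T)}x^{b(T)}.
\]
Then $P_{(1)}(x)=1$ and $P_I(1)=\PT^A_I(q)$.

\begin{lemma}\label{merge}
With $y=1+qx$, we have
\[
P_{I\tr1}(x)=x\,P_I(x),\qquad
P_{I\cdot1}(x)=\frac{y\,P_I(y)-x\,P_I(x)}{y-x}.
\]
\end{lemma}

\begin{proof}
The shape $I\tr1$ is the shape $I$ with one more column, of height one, on the
right. Its box must contain a $1$, and this puts no constraint on the other
boxes. The first equality follows.

The shape $I\cdot1$ is the shape $I$ with its bottom row doubled. Given any
filling $T'$ of $I\cdot1$, replace its two bottom rows by their entrywise
maximum, and call the result $T$. This does not change whether a column
contains a $1$, nor whether a box above these two rows has a $1$ below it.
Moreover, (R2) says nothing about a bottom row. Hence $T'$ is a permutation
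tableau if and only if $T$ is one and (R2) holds in the second row of $T'$.

Now fix a tableau $T$, with $b(T)=u$. Each $0$ of its bottom row comes from a
vertical pair $\dom00$ in $T'$, and each $1$ from $\dom01$, $\dom10$ or
$\dom11$. In the second row, (R2) says that no $\dom01$ lies to the right of a
$\dom10$ or a $\dom11$. So, for some $0\le j\le u$, the first $j$ of the $u$
ones become $\dom01$, of weight $x$, and each of the others becomes either
$\dom10$, of weight $1$, or $\dom11$, of weight $qx$. In passing from $P_I$ to
$P_{I\cdot1}$, the monomial $x^u$ is thus replaced by
\[
\sum_{j=0}^{u}x^jy^{u-j}=\frac{y^{u+1}-x^{u+1}}{y-x}.\qedhere
\]
\end{proof}

{\footnotesize
For example, $P_{2}=x$, $P_{21}=1+(1+q)x$, and $P_{211}=1+(1+q)(x+y)$. At $x=1$
we find $\PT^A_{21}(q)=2+q$ and $\PT^A_{211}(q)=3+3q+q^2$.
}

\subsection{Enumeration by shape and rank}

If $x=[m]$, then $y=[m+1]$ and $y-x=q^m$. The lemma becomes
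\begin{align}
P_{I\tr1}([m])&=[m]\,P_I([m]),\label{col}\\
P_{I\cdot1}([m])&=q^{-m}\bigl([m+1]\,P_I([m+1])-[m]\,P_I([m])\bigr),
\label{row}
\end{align}
and consequently
\begin{equation}\label{both}
P_{I\tr1}([m])+q^mP_{I\cdot1}([m])=[m+1]\,P_I([m+1]).
\end{equation}
We can now prove \cite[Theorem 4.2]{NTW}.

\begin{theorem}\label{main}
For every composition $I$ of $n\ge1$,
\[
\PT^A_I(q)=e_I(q)
=\sum_{J\preceq I}(-1/q)^{\ell(I)-\ell(J)}\,q^{-\st'(I,J)}\,\QF(J).
\]
\end{theorem}

\begin{proof}
\emph{The alternating sum.}
The composition $I$ is built from $(1)$ in $n-1$ steps, step $t$ being
$\cdot\,1$ if $t\in\Des(I)$ and $\tr\,1$ otherwise. Start from
$\PT^A_I(q)=P_I([1])$ and undo the steps $t=n-1,\dots,1$ by means
of~\eqref{col} and~\eqref{row}, until $P_{(1)}=1$ is reached.

A term of the resulting sum is specified by the set of $t\in\Des(I)$ at which
the first term of~\eqref{row} is chosen. Write this set as $\Des(J)$, with
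$J\preceq I$. The argument of $P$ rises exactly at these steps, so step $t$
takes it from $[m_{t+1}(J)]$ to $[m_t(J)]$. This step contributes the factor
$[m_t(J)]$, together with $q^{-m_{t+1}(J)}$ if $t\in\Des(I)$, and with a sign
if $t\in\Des(I)\setminus\Des(J)$. By~\eqref{qfact} and~\eqref{stat}, the
product of these factors is the term indexed by $J$ in the statement.

\emph{The coefficient $e_I(q)$.}
Fix $K\models n$ and write $m_t=m_t(K)$. For $1\le t\le n$, let
\[
U_t=\sum_{\substack{H\models t\\ \Des(H)\subseteq\Des(K)}}
P_H([m_t])\prod_{d\in\Des(H)}q^{m_{d+1}}.
\]
If $t\notin\Des(K)$, each $H$ in $U_t$ gives the single term $H\tr1$ in
$U_{t+1}$. If $t\in\Des(K)$, it gives the two terms $H\tr1$ and $H\cdot1$, the
latter with an extra factor $q^{m_{t+1}}$. Apply~\eqref{col} in the first case
and~\eqref{both} in the second, with $m=m_{t+1}$. Both give
$U_{t+1}=[m_t]\,U_t$. As $U_1=1$, we obtain $U_n=\QF(K)$, which by~\eqref{stat}
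reads
\[
\sum_{H\preceq K}q^{\st(K,H)}\,\PT^A_H(q)=\QF(K).
\]
By~\eqref{defs}, the left side is the coefficient of $\Psi_K$ in
$\sum_H\PT^A_H(q)L_H(q)$. By Proposition~\ref{words}, the right side is its
coefficient in $S^{1^n}(q)$. These two functions are therefore equal, so that
$e_I(q)=\PT^A_I(q)$.
\end{proof}

{\footnotesize
For example, with $I=(2,1,1)$, the terms $J=(2,1,1)$, $(3,1)$, $(2,2)$, $(4)$
give
\[
q^{-3}[3]^2[2]-q^{-3}[2]^3-q^{-2}[2]^2+q^{-2}=3+3q+q^2.
\]
For $K=(1,1,1)$, the terms $H=(3)$, $(2,1)$, $(1,2)$, $(1,1,1)$ give
$1+q(2+q)+q^2+q^3=[3][2]$.
}

\medskip
The applications in~\cite{NTW} follow from Theorem~\ref{main} exactly as they
do there. For instance, consider the PASEP on $n-1$ sites, numbered from right
to left, where particles enter on the left, hop to the right and exit on the
right at rate $1$, and hop to the left at rate $q$. By~\cite{CW}, the
stationary probability that the set of occupied sites is $\Des(I)$ is
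proportional to $\PT^A_I(q)$, hence to the alternating sum above.

\section{Type B permutation tableaux}

A type B diagram~\cite{LW} with $k$ columns has left-justified rows. From the
bottom, there are first $k$ rows of lengths $1,\dots,k$, each ending in a
\emph{diagonal} box, and then further rows of weakly decreasing lengths between
$k$ and $0$. Its shape is $I=(i_1,\dots,i_{k+1})$, where $i_s-1$ is the number
of further rows of length $k+1-s$. A type B tableau is a filling satisfying
(R1), (R2) and
\begin{itemize}
\item[(R3)] a row whose diagonal box contains a $0$ contains no $1$.
\end{itemize}
The rank and $\PT^B_I(q)$ are defined as before.

The next statement is \cite[Theorem 5.1]{NTW}. The encoding used there lowers
the first part of $I$ by one, which absorbs our denominator $[\ell(J)]$. The
last part of $I$ only records empty rows, and affects neither side.

\begin{theorem}
For every composition $I$ of $n\ge1$,
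\[
\PT^B_I(q)=\sum_{J\preceq I}(-1/q)^{\ell(I)-\ell(J)}\,q^{-\st'(I,J)}\,
\frac{\QF(J)}{[\ell(J)]}\prod_{m=1}^{\ell(J)-1}(1+q^m).
\]
\end{theorem}

\begin{proof}
Here we add columns, as is done in~\cite{CW} for type A and in~\cite{CK} for
type B. Call a row \emph{free} if none of its $0$'s is diagonal or has a $1$
below it. Let $B_I(x)$ count the tableaux of shape $I$ by rank, with $x$
marking free rows. Then $B_{(1)}=1$, and $B_{I\tr1}=xB_I$ since $I\tr1$ has one
more empty row.

The shape $I\cdot1$ has a new column on the left, which meets all the old rows
and ends below in a new diagonal box. Its tableaux are obtained from the
tableaux $T$ of shape $I$ by filling this column so that it contains a $1$, and
has a $0$ in each row of $T$ which is not free. Suppose that $T$ has $u$ free
rows. Above the lowest $1$ of the new column, a free row either receives a $0$
and ceases to be free (weight $1$), or receives a $1$ and stays free (weight
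$qx$). So the total weight is $xy^u$ if the lowest $1$ is the diagonal box, and
$x^jy^{u-j}$ if it lies in the $j$th free row from the bottom, $1\le j\le u$.
Hence
\[
B_{I\cdot1}(x)=x\,B_I(y)+x\,\frac{B_I(y)-B_I(x)}{y-x},
\]
and at $x=[m]$,
\[
B_{I\cdot1}([m])=q^{-m}[m]\bigl((1+q^m)\,B_I([m+1])-B_I([m])\bigr).
\]

Expand $B_I([1])$ as in the first half of the proof of Theorem~\ref{main}.
There are two changes. Step $t$ contributes $[m_{t+1}(J)]$ in place of
$[m_t(J)]$, which divides the product by $[m_1(J)]=[\ell(J)]$. Also, the rise
from $[m]$ to $[m+1]$, which occurs once for each $1\le m<\ell(J)$, contributes
an extra factor $1+q^m$.
\end{proof}

{\footnotesize
For example, the diagram with rows of lengths $1,2,2,1$ has shape $(2,2,1)$. We
find $B_{22}=2x^2+qx^3$, and then $B_{221}(1)=6+10q+8q^2+4q^3+q^4$, as
in~\cite[Section 5]{NTW}.
}

\end{document}
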